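\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\da}{\mathsf a}
\newcommand{\db}{\mathsf b}
\newcommand{\dc}{\mathsf c}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weighted extension for the cone by Furstenberg sets]{A weighted Fourier extension estimate for the cone in $\R^3$ based on Furstenberg sets}
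\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary union $X$ of unit balls in $B_R\subset\R^3$, we prove that the extension operator of the cone satisfies $\int_X|Ef|^2\lesssim_\epsilon R^\epsilon\bK^{3/4}\bD^{1/4}\|f\|_2^2$. Here $\bK$ is the lower bound given by Knapp examples and $\bD$ is the $\frac12$-dimensional Frostman constant of $X$. The exponent $1/4$ cannot be lowered below $2/9$. For $1$-dimensional weights we strengthen Ortiz's lightplank estimate and reduce the loss in the Mizohata--Takeuchi inequality from $R^{1/4}$ to $R^{1/8}$. Building on a recent counterexample for the parabola, we also show that the local Mizohata--Takeuchi conjecture for the cone holds for $\alpha$-dimensional weights exactly when $\alpha\le1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weighted estimates and the Mizohata--Takeuchi conjecture}
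Let $\Gamma=\{(\bar\xi,|\bar\xi|):1<|\bar\xi|<2\}\subset\R^3$ be the truncated cone, and let
\[
Ef(x)=\int_\Gamma f(\xi)e(x\cdot\xi)\,d\sigma(\xi),\qquad e(t)=e^{2\pi it}.
\]
Throughout, $R\ge2$ and $X\subset B_R$ is a nonempty disjoint union of unit balls.

\begin{prob}
Estimate, in terms of the geometry of $X$, the least constant $\Lambda(X)$ such that
\[
\int_X|Ef|^2\le\Lambda(X)\|f\|_{L^2(\Gamma)}^2\quad\text{for all }f.
\]
\end{prob}

\begin{defn}
Let $\gamma(\varphi)=2^{-1/2}(\cos\varphi,\sin\varphi,1)$. A \emph{lightplank of length $\rho$} is a box with sides of lengths $\rho,\rho^{1/2},1$ parallel to $\gamma,\gamma',\gamma\times\gamma'$ at some $\varphi$. Let $\bP_\rho(X)$ be the supremum of $|X\cap P|$ over these boxes, and let $\bN_\rho(X)=\sup_x|X\cap B(x,\rho)|$. Put
\[
\bK(X)=\sup_{1\le\rho\le R}\frac{\bP_\rho(X)}{\rho^{1/2}},\qquad
\bD(X)=\sup_{1\le\rho\le R}\frac{\bN_\rho(X)}{\rho^{1/2}}.
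\]
Let $\bT(X)$ be the supremum of $|X\cap T|$ over $1\times1\times R$ tubes parallel to some $\gamma(\varphi)$. We call $X$ \emph{$\alpha$-dimensional} if $\bN_\rho(X)\lesssim\rho^\alpha$ for all $\rho\ge1$.
\end{defn}

Knapp examples and the decay $|\widehat{d\sigma}(x)|\lesssim|x|^{-1/2}$ of a smooth measure on the cone give
\[
1\lesssim\bK(X)\lesssim\Lambda(X)\lesssim(\log R)\,\bD(X).
\]
Covering planks by tubes gives $\bK(X)\lesssim\bT(X)$. For the cone, the local Mizohata--Takeuchi conjecture is the following statement.

\begin{conj}\label{conj:MT}
For every $\epsilon>0$, $\Lambda(X)\le C_\epsilon R^\epsilon\,\bT(X)$.
\end{conj}

Ortiz \cite[Theorem 1.1]{O} used the circle tangency estimates of Wolff \cite{W} and Pramanik--Yang--Zahl \cite{PYZ} to prove
\begin{equation}\label{eq:ortiz}
\Lambda(X)\le C_\epsilon R^\epsilon\,\bP_R(X)^{1/2}\qquad\text{for $1$-dimensional }X.
\end{equation}
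This is sharp as a function of $\bP_R(X)$ alone, and it gives Conjecture \ref{conj:MT} for these sets with a loss of $R^{1/4}$. To our knowledge it has remained the best estimate for this class; see \cite{Sh} for related recent work. For general $X$ the loss is at most $R^{1/3}$, by a theorem of Demeter recorded in \cite{O}, which parallels the work of Carbery--Iliopoulou--Wang \cite{CIW}. In the other direction, following \cite{C,CZ}, Cairo, Gottlieb Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{CGKOZZ} proved that a power loss occurs on every smooth curved hypersurface when the weight is unrestricted.

Our main theorem makes no assumption on $X$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $R$ and $X$,
\[
\Lambda(X)\le C_\epsilon R^\epsilon\,\bK(X)^{3/4}\bD(X)^{1/4}.
\]
\end{theorem}

We show in Theorem \ref{thm:sharp} that $\bK^{1-\beta}\bD^\beta$ is not an upper bound for any $\beta<2/9$. We do not know the optimal $\beta\in[2/9,1/4]$. For the weights in \eqref{eq:ortiz} we obtain the following.

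\begin{theorem}\label{thm:one}
If $X$ is $1$-dimensional, then for every $\epsilon>0$,
\[
\Lambda(X)\le C_\epsilon R^\epsilon\min\big\{\bP_R(X)^{2/7}\,\bK(X)^{3/7},\ R^{1/8}\,\bK(X)^{3/4}\big\}.
\]
\end{theorem}

A $1$-dimensional set has $\bP_\rho\lesssim\min(\rho,\bP_R)$, so $\bK\lesssim\bP_R^{1/2}$. Thus Theorem \ref{thm:one} implies \eqref{eq:ortiz}. It gains a power over \eqref{eq:ortiz} unless a Knapp example already attains that bound. Both theorems follow from a statement about a single scale.

\begin{theorem}\label{thm:scale}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $R$ and $X$, some $\rho\in[1,R]$ satisfies
\[
\Lambda(X)\le C_\epsilon R^\epsilon\min\Big\{\bK(X)^{3/4}\big(\rho^{-1/2}\bN_\rho(X)\big)^{1/4},\ \rho^{-1/2}\bN_\rho(X)^{1/3}\bP_\rho(X)^{2/3}\Big\}.
\]
\end{theorem}

\begin{cor}\label{cor:MT}
If $X$ is $\alpha$-dimensional and $\alpha\ge1/2$, then
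\[
\Lambda(X)\le C_\epsilon R^{\frac{2\alpha-1}8+\epsilon}\,\bT(X)^{3/4}.
\]
In particular, Conjecture \ref{conj:MT} holds for $1$-dimensional sets with a loss of $R^{1/8}$.
\end{cor}

The loss in Corollary \ref{cor:MT} has the correct order of magnitude in $2\alpha-1$.

\begin{theorem}\label{thm:fail}
There is an absolute constant $c>0$ with the following property. For every $\alpha\in(1/2,1]$ there are arbitrarily large $R$ and $\alpha$-dimensional sets $X\subset B_R$, with Frostman constant depending only on $\alpha$, such that
\[
\Lambda(X)\ge R^{c(2\alpha-1)}\,\bT(X).
\]
\end{theorem}

So Conjecture \ref{conj:MT} holds for $\alpha$-dimensional sets if and only if $\alpha\le1/2$. The arithmetic behind Theorem \ref{thm:fail} is entirely that of \cite{CGKOZZ}. What we add is a Lorentz boost and a random sampling, which lower the dimension of the weight.

\subsection{Decay of Fourier means}
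By duality and Cauchy--Schwarz, $\int_\Gamma|\widehat{1_X}|^2d\sigma\le\Lambda(X)|X|$. Hence Theorem \ref{thm:one} has the following consequence. It sharpens the refinement given in \cite{O} of Erdo\u gan's estimate \cite{E} in dimension one.

\begin{cor}
If $X$ is $1$-dimensional, then
\[
\int_\Gamma|\widehat{1_X}|^2\,d\sigma\le C_\epsilon R^\epsilon\,\bP_R(X)^{2/7}\,\bK(X)^{3/7}\,|X|.
\]
\end{cor}

\subsection{Furstenberg sets and an overview of the proof}
This outline is heuristic. Suppose $X$ has $N$ balls, each lying in $r$ of the planks that carry $Ef$. Suppose each of these planks contains $\mu$ balls, which occupy $k$ unit intervals of its long side. The triangle inequality gives $\Lambda\lesssim r\mu R^{-1/2}$, and Plancherel's theorem on cross-sections gives $\Lambda\lesssim k$. Wolff's tangency bound reads $N\gtrsim r^2\mu$, and it leads to \eqref{eq:ortiz}.

The inequality $\Lambda\lesssim k$ lets us assume that the balls in a plank are spread along it at the largest scales. Under that condition we obtain $N\gtrsim r^3\mu$. Maldague and Ortiz \cite{MO} proved a bound of this strength for well-spaced sets. We gain more when $k$ is large.

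To see why, consider a box that becomes a ball after a Lorentz boost, and measure the entropy of a point of $X$ in its long, middle and short coordinates. Suppose that the directions branch at the angular scale of the box, and that the long coordinate branches too. The Furstenberg set theorem of Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW} then forces branching of the middle coordinate. Comparing two directions forces branching of the short one. Entropy in the short coordinate persists as the box is boosted further. So the short coordinate branches on a \emph{difference set} of scales, and we estimate its size by a variant of Mann's theorem \cite{M}.

Several of these ideas come from elsewhere. The passage to small ranges of scales follows the local entropy averages of Hochman--Shmerkin \cite{HS}. Submodularity for boxes of different shapes is used in a related way by B\'enard--He \cite{BH}. Refined decoupling was combined with Furstenberg estimates by Wang--Wu \cite{WW}, and by Wu \cite{Wu} for weighted estimates in the plane.

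\subsection{Paper organization}
Section \ref{sec:count} proves the incidence estimate, Theorem \ref{thm:count}. Section \ref{sec:main} proves the upper bounds and the lower bound $\beta\ge2/9$. Section \ref{sec:MT} proves Theorem \ref{thm:fail} and discusses the remaining gap. The appendices contain the difference set lemma and the wave packet analysis.

\section{Counting lightplanks by entropy}\label{sec:count}

\subsection{Cells}
Identify $x=(x_0,x_1,x_2)$ with the polynomial $x(\theta)=x_0+x_1\theta+x_2\theta^2/2$. The linear map $\xi\mapsto\frac13(\xi_3+\xi_1,\xi_2,(\xi_3-\xi_1)/2)$ sends the quarter $\xi_1,\xi_2\ge0$ of $\Gamma$ into
\[
\{\omega(1,\theta,\theta^2/2):\ \tfrac13\le\omega\le\tfrac43,\ 0\le\theta\le1\}.
\]
We use the dual coordinates from now on. In them, translates of the boxes
\begin{equation}\label{eq:plank}
\{|x(\theta)|\le1,\ |x'(\theta)|\le\rho^{1/2},\ |x_2|\le\rho\},\qquad|\theta|\le1,
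\end{equation}
are comparable to lightplanks of length $\rho$.

\begin{remark}[Notation]
In this section $R=L^{2J}$ tends to infinity along a sequence, $L$ is a power of $2$, and $J\to\infty$ as slowly as we like. Every power of $R$ is rounded to a power of $L$, which costs a factor $R^{o(1)}$. Two random variables are \emph{equivalent} if each determines the other up to $R^{o(1)}$ possibilities. Logarithms in entropies and exponents are to base $R$.
\end{remark}

For each $R$, let $\Omega$ be a set of at most $R^{O(1)}$ elements with its uniform probability measure. Let $x\in\R^3$ and $\theta\in[0,1)$ be random variables on $\Omega$, where $x$ takes $O(1)$ values in each unit cube. Write $\theta_t$ for $\theta$ rounded down to a multiple of $R^{-t}$.

\begin{defn}
Let $t\in[0,1/2]$ and $z,y,w\in[0,1]$, with $y-z\le t$ and $w-y\le t$. The corresponding \emph{cell} is the random variable
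\[
\bC(t;z,y,w)=\big(\theta_t,\ \lfloor R^{-z}x(\theta_t)\rfloor,\ \lfloor R^{-y}x'(\theta_t)\rfloor,\ \lfloor R^{-w}x_2\rfloor\big).
\]
We also count $\theta_t$ itself as a cell. We write $W(u,v)=\bC(u;v,v+u,v+2u)$.
\end{defn}

Thus $W(0,v)$ is a cube of side $R^v$, and $W(u,0)$ is a lightplank of length $R^{2u}$. By Taylor's formula and the two constraints on the parameters,
\[
(\bC(t;z,y,w),\theta_{t'})\ \text{ is equivalent to }\ \bC(t';z,y,w)\qquad(t'\ge t).
\]
Consequently \emph{a pair of cells is equivalent to the cell with the larger $t$ and the smaller $z,y,w$}. We use this rule without comment. Note that $(x,\theta_t)$ is equivalent to $\bC(t;0,0,0)$.

We call $\Omega$ \emph{uniform} if, for each cell and each pair of cells, all the values that occur have the same probability up to a factor $R^{o(1)}$.

\begin{lemma}\label{lem:unif}
$\Omega$ has a uniform subset with $R^{-o(1)}|\Omega|$ elements.
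\end{lemma}
\begin{proof}
There are $M=J^{O(1)}$ variables to consider. By pigeonholing there are numbers $b_i$ and a set $\Omega_1$ of at least $(C\ln R)^{-M}|\Omega|$ elements such that, for each $i$, every fibre of the $i$th variable meeting $\Omega_1$ has size in $[b_i,2b_i)$. Repeatedly delete any fibre with fewer than $b_i|\Omega_1|/(2M|\Omega|)$ surviving elements. At most half of $\Omega_1$ is deleted, and the rest is uniform.
\end{proof}

Assume from now on that $\Omega$ is uniform. The Shannon entropy of a cell is Lipschitz in the parameters, up to $o(1)$. After passing to a subsequence, all these entropies converge. We write $H$ for the limiting entropy and $I$ for the limiting mutual information. Put
\[
S(t)=H(\theta_t\mid x),\qquad\phi(u)=H(x\mid W(u,0)).
\]
For a cell $\bC$ with first parameter $t$, and for $t'\ge t$,
\begin{equation}\label{eq:basic}
H(\bC)=H(x)+S(t)-H(x\mid\bC),\qquad H(\theta_{t'}\mid\bC)\ge S(t')-S(t).
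\end{equation}
A \emph{length profile} is a nondecreasing $2$-Lipschitz function $A$ on $[0,1/2]$ such that
\begin{equation}\label{eq:length}
H\big(\lfloor R^{-2q'}x_2\rfloor\ \big|\ W(q,0),\theta_{1/2}\big)\ge A(q)-A(q')\qquad(q'\le q).
\end{equation}
Fix a length profile, and put $s=S'$ and $\kappa=A'/2$. Both take values in $[0,1]$. Let $m(a,b)=\min(a+b,1)$ if $ab>0$, and $m(a,b)=0$ otherwise. Define
\begin{equation}\label{eq:h}
h_U(\ell)=\esssup_{0<u<U-\ell}m\big(s(u),\kappa(u+\ell)\big),\qquad0<\ell<U.
\end{equation}

\begin{theorem}\label{thm:count}
For almost every $U\in(0,1/2)$ with $\kappa(U)>0$,
\[
H(x\mid W(0,2U))-\phi(U)\ \ge\ S(U)+2\int_0^Uh_U\ \ge\ 3S(U).
\]
\end{theorem}

We first prove a local estimate near almost every $W(u,v)$. We then sum it along the segment $2u+v=2U$, which runs from a ball to a plank.

\subsection{The local estimate}
A family of dyadic $\delta$-squares is a \emph{$(\delta,t,C)$-set} if every ball of radius $r\ge\delta$ meets at most a fraction $Cr^t$ of them. A family of dyadic $\delta$-tubes through one square is a $(\delta,s,C)$-set if its slopes satisfy the same condition with exponent $s$. Slopes lie in $[-1,1]$.

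\begin{theorem}[Ren--Wang {\cite[Theorem 4.1]{RW}}]\label{thm:RW}
Given $s\in(0,1]$, $t\in(0,2]$ and $\epsilon>0$, there is $\epsilon_1>0$ such that the following holds for small $\delta$. Consider a nonempty $(\delta,t,\delta^{-\epsilon_1})$-set of squares in $[0,1)^2$, and for each square a $(\delta,s,\delta^{-\epsilon_1})$-set of $M$ tubes meeting it. Then the total number of distinct tubes is at least $\delta^{\epsilon-\min\{t,(s+t)/2,1\}}M$.
\end{theorem}

Fix $(u,v)$ in the triangle $u,v>0$, $2u+v<1$, and let $\eta>0$ be small. For $\alpha,\beta,\gamma\in\{0,1\}$ write
\begin{align*}
[\alpha\beta\gamma]&=\bC(u;\ v-\alpha\eta,\ v+u-\beta\eta,\ v+2u-\gamma\eta)\qquad(\alpha\le\beta\le\gamma),\\
[\alpha\beta\gamma]'&=\bC(u+\eta;\ v-\alpha\eta,\ v+u-\beta\eta,\ v+2u-\gamma\eta).
\end{align*}
Put $W=[000]$, $W'=[000]'$ and $V=[111]=W(u,v-\eta)$. Put $\da=[100]'$, $\db=[010]'$ and $\dc=[001]'$.

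These variables have a concrete meaning. Fix a value of $W$ and rescale its box to the unit cube, with coordinates $(p_0,p_1,p_2)$. Put $\vartheta=R^u(\theta_{u+\eta}-\theta_u)$ and $\delta=R^{-\eta}$. Then $V$ records $p$ to accuracy $\delta$. The variables $\da,\db,\dc$ record $\vartheta$ together with
\[
p_0+\vartheta p_1+\vartheta^2p_2/2,\qquad p_1+\vartheta p_2,\qquad p_2,
\]
respectively, to accuracy $\delta$. Define
\[
Y_\eta(u,v)=H(\db\mid W'),\qquad Z_\eta(u,v)=H(V\mid[011]).
\]

\begin{prop}\label{prop:local}
For almost every $(u,v)$, as $\eta\to0$ through powers of $2$,
\[
\liminf\ \eta^{-1}\min\{Y_\eta(u,v),Z_\eta(u,v)\}\ \ge\ m\big(s(u),\kappa(u+v/2)\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: local correlations are small.} Consider the nonnegative quantities
\[
i=I(V;\theta_{u+\eta}\mid W),\qquad j_1=I(\da;\db,\dc\mid W'),\qquad j_2=I(\dc;\da,\db\mid W').
\]
Put $F_1(u,v)=H(\theta_{u+\eta}\mid W)$ and $F_2(u,v)=H([001]\mid W)$. We claim that
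\begin{equation}\label{eq:tele}
\begin{aligned}
i&=F_1(u,v)-F_1(u,v-\eta),\\
j_1&\le Z_\eta(u+\eta,v)-Z_\eta(u,v)+i,\\
j_2&\le F_2(u,v)-F_2(u+\eta,v-2\eta).
\end{aligned}
\end{equation}
The first line is the definition of $i$. For the second, $W'$ is finer than the conditioning cell in $Z_\eta(u+\eta,v)$, so $H(\da\mid W')\le Z_\eta(u+\eta,v)$. Also
\[
H(\da\mid\db,\dc)=Z_\eta(u,v)-I(V;\theta_{u+\eta}\mid[011])\ge Z_\eta(u,v)-i.
\]
The third line holds because $W'$ is finer than $W$, and $W(u+\eta,v-2\eta)$ is finer than $(\da,\db)$.

The functions $F_1,F_2,Z_\eta$ take values in $[0,\eta]$. When \eqref{eq:tele} is integrated over a compact subtriangle, everything cancels except a boundary layer of width $O(\eta)$. Hence $\iint(i+j_1+j_2)=O(\eta^2)$. Dividing by $\eta$ and summing over dyadic $\eta$, we find that $i+j_1+j_2=o(\eta)$ almost everywhere.

Fix such a point $(u,v)$, and put $q=u+v/2$. We may assume that $s(u)$ and $\kappa(q)$ exist and are positive.

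\emph{Step 2: the middle coordinate.} Let $0<s_0<s(u)$ and $0<\kappa_0<\kappa(q)$. Choose a small $\eta_0<v/2$ such that, for all real $\eta\in(0,\eta_0]$,
\[
S(u+\eta)-S(u)\ge s_0\eta,\qquad A(q)-A(q-\eta/2)\ge\kappa_0\eta.
\]
Given $W$, regard $\mathbf p_\eta=[011]$ as a $\delta$-square in the $(p_2,p_1)$-plane, and $\db=\db_\eta$ as a $\delta$-tube meeting it. Let
\[
\mathcal I(\eta)=I(\mathbf p_\eta;\db_\eta\mid W),\qquad g=\inf_{0<\eta\le\eta_0}\mathcal I(\eta)/\eta.
\]
The pair $(W(q,0),\theta_{1/2})$ is finer than $\db_\eta$. So \eqref{eq:length} gives $H(\mathbf p_\eta\mid\db_\eta)\ge\kappa_0\eta$, and therefore
\[
H(\mathbf p_\eta\mid W)\ge(g+\kappa_0)\eta\qquad(0<\eta\le\eta_0).
\]
By uniformity, the squares $\mathbf p_\eta$ that occur in a given $W$ form a $(\delta,t,R^{o(1)})$-set, where $t=g+\kappa_0\le2$.

By \eqref{eq:basic}, $H(\theta_{u+\eta'}\mid\mathbf p_\eta)\ge s_0\eta'$ for $\eta'\le\eta$. So the tubes that occur with a given square form a $(\delta,s_0,R^{o(1)})$-set with $R^{H(\db_\eta\mid\mathbf p_\eta)+o(1)}$ elements. We discard tubes to make these cardinalities equal. In total there are at most $R^{H(\db_\eta\mid W)+o(1)}$ tubes. Theorem \ref{thm:RW} now gives $\mathcal I(\eta)\ge\min\{t,(s_0+t)/2,1\}\eta$ for every $\eta\le\eta_0$. Thus
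\[
g\ge\min\{g+\kappa_0,\ (s_0+g+\kappa_0)/2,\ 1\},
\]
which forces $g\ge\min(s_0+\kappa_0,1)$. Since $\mathcal I(\eta)\le i+Y_\eta$, the claim for $Y_\eta$ follows.

\emph{Step 3: the short coordinate.} Let $\mathsf d=[101]'$, and let $\mathsf d^*$ be a copy of $\mathsf d$ that is conditionally independent of it given $V$. Fix $\epsilon\in(0,1)$. We have $H(\theta_{u+\epsilon\eta}\mid V)>0$ by \eqref{eq:basic}. By uniformity, the two slopes satisfy $|\vartheta-\vartheta^*|\ge\delta^\epsilon$ with probability $1-o(1)$. On this event $(\mathsf d,\mathsf d^*)$ leaves $R^{\epsilon\eta+o(1)}$ possibilities for $V$. As $\epsilon$ is arbitrary, $H(V\mid\mathsf d,\mathsf d^*)=0$. Conditional independence now gives
\[
H(\da,\db\mid\dc)\le H(V\mid[001])\le2I(V;\mathsf d\mid[001])\le2i+2H(\da\mid\dc).
\]
Put $\zeta=H(\da\mid\db,\dc)\le Z_\eta$. The left side equals $H(\db\mid\dc)+\zeta\ge Y_\eta-j_2+\zeta$, while $H(\da\mid\dc)\le\zeta+j_1$. Hence $Z_\eta\ge Y_\eta-2i-2j_1-j_2$.
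\end{proof}

\subsection{Summing the local estimate}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We first compare $Z_\eta$ at different angular scales. For $u\le u'\le u+\eta$, with $V$ and $[011]$ taken at $(u,v)$,
\begin{equation}\label{eq:mono}
Z_\eta(u',v)\ \ge\ H(V\mid[011],\theta_{u'})\ \ge\ Z_\eta(u,v)-i(u,u',v),
\end{equation}
where $i(u,u',v)=H(\theta_{u'}\mid W(u,v))-H(\theta_{u'}\mid W(u,v-\eta))\ge0$. The first inequality holds because $([011],\theta_{u'})$ is finer than the conditioning cell in $Z_\eta(u',v)$. The second holds because $[011]$ is finer than $W(u,v)$. The errors $i(u,u',v)$ telescope in $v$.

Choose a Lebesgue point $U$ of $\kappa$, with $\kappa(U)>0$, such that Proposition \ref{prop:local} holds at almost every point of the segment $2u+v=2U$. Choose $u_1^*,\dots,u_M^*\in(0,U)$ such that it holds at almost every point of each segment $u=u_l^*$. For small $\eta$ and $u_0\in[0,\eta)$, put
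\[
u_n=u_0+n\eta,\qquad v_k=2U-2u_0-k\eta,\qquad T_n=W(u_n,v_{2n}).
\]
Let $n_1$ be the last index with $u_{n_1}\le U$. Below, $0\le n<n_1$ and $0\le k<2n_1$.

We pass from $T_n$ to $T_{n+1}$ by refining first the direction, then the middle coordinate, and then the short coordinate in two steps. This gives
\begin{equation}\label{eq:chain}
H(T_{n+1})-H(T_n)=H(\theta_{u_{n+1}}\mid T_n)+Y_\eta(u_n,v_{2n})+d_{2n}+d_{2n+1},
\end{equation}
where, for $k\in\{2n,2n+1\}$,
\[
d_k=H\big(\bC(u_{n+1};v_{k+1},2U-u_{n+1},2U)\ \big|\ \bC(u_{n+1};v_k,2U-u_{n+1},2U)\big).
\]
The conditioning cell here is coarser than $([011],\theta_{u_{n+1}})$ at $(u_n,v_k)$. So $d_k$ is at least the middle term of \eqref{eq:mono} with $(u,u',v)=(u_n,u_{n+1},v_k)$.

Suppose that $u_l^*+v_k/2\le U-\eta$, so that $u_l^*\le u_n$. Apply \eqref{eq:mono} from $u_l^*$ to the next grid point $u_l^{**}$, and then along the grid. We get
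\[
d_k\ge Z_\eta(u_l^*,v_k)-i(u_l^*,u_l^{**},v_k)-\sum_{n'\le k/2}i(u_{n'},u_{n'+1},v_k).
\]
For each $l$, the errors $i(u_l^*,u_l^{**},v_k)$ sum over $k$ to at most $\eta$. By \eqref{eq:basic}, the other errors satisfy
\[
\sum_{k\ge2n}i(u_n,u_{n+1},v_k)\le H(\theta_{u_{n+1}}\mid T_n)-\big(S(u_{n+1})-S(u_n)\big).
\]
They are therefore absorbed by the first term of \eqref{eq:chain}. Summing \eqref{eq:chain} and using the first identity in \eqref{eq:basic}, we obtain
\[
H(x\mid W(0,2U))-\phi(U)\ge\sum_nY_\eta(u_n,v_{2n})+\sum_k\max_lZ_\eta(u_l^*,v_k)-O(M\eta).
\]
The maximum is over the indices $l$ with $u_l^*+v_k/2\le U-\eta$, and is zero if there are none.

Average over $u_0$ and let $\eta\to0$. By Fatou's lemma and Proposition \ref{prop:local}, the left side is at least
\[
\int_0^Um(s(u),\kappa(U))\,du+\int_0^{2U}\max_{l:\ u_l^*+v/2<U}m\big(s(u_l^*),\kappa(u_l^*+v/2)\big)\,dv.
\]
The first integral is at least $S(U)$. Take the $u_l^*$ to be independent and uniformly distributed, and let $M\to\infty$. By Fubini's theorem, almost surely the maximum increases to $h_U(v/2)$ for almost every $v$. This proves the first inequality.

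Finally, $U$ is a density point of $\{\kappa>0\}$. Hence $h_U(\ell)\ge s(U-\ell)$ whenever $U-\ell$ is a Lebesgue point of $s$. This proves the second inequality.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

By rotation and the change of variables in Section \ref{sec:count}, it suffices to study
\[
F(x)=\int_0^1\int_{1/3}^{4/3}f(\theta,\omega)e(\omega x(\theta))\,d\omega\,d\theta,\qquad\|f\|_2=1.
\]
Write $F_\tau$ for the part of this integral with $\theta\in\tau$. For the moment fix $J$ and a small $\epsilon>0$, let $R=L^{2J}$ be large, and put $\Delta=\lceil R^\epsilon\rceil$. The notation $a\lessapprox b$ means $a\le C_{J,\epsilon}R^{\epsilon'}b$, where $\epsilon'\to0$ as $\epsilon\to0$ with $J$ fixed. We write $a\approx b$ if $a\lessapprox b\lessapprox a$.

For an interval $\tau=[\theta_\tau,\theta_\tau+L^{-j})\subset[0,1)$ with $\theta_\tau\in L^{-j}\Z$, put
\[
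\Phi_\tau(x)=\big(x(\theta_\tau),\ L^{-j}x'(\theta_\tau),\ L^{-2j}x_2\big).
\]
A \emph{plank of level $j$} is a pair $P=(\tau,n)$ with $n\in\Z^3$. We identify it with $\Phi_\tau^{-1}(n+[0,1)^3)$ and write $\tau(P)=\tau$. Its \emph{slice} is the last coordinate of $n$. Its enlargement is $P^*=\Phi_\tau^{-1}(n+[-\Delta,\Delta]^3)$, and a \emph{mark} is a chosen point $x_P\in P^*$. A marked plank $Q$ of level $j-1$ is a \emph{child} of $P$, and $P$ is a \emph{parent} of $Q$, if $\tau(P)\subset\tau(Q)$ and $x_Q\in P^*$. In that case $Q^*$ lies in a bounded dilate of $P^*$.

We use the following standard consequence of local constancy. Suppose that $\widehat g$ is supported in $B(0,10)$, and that the points $y^{(i)}$ lie in a slab $|y_2-c|\lessapprox1$, with $\lessapprox1$ of them in each unit ball. Then
\begin{equation}\label{eq:sample}
\sum_i|g(y^{(i)})|^2\lessapprox\sup_{y_2}\iint|g|^2\,dy_0\,dy_1.
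\end{equation}

The next lemma is proved in Appendix \ref{app:step}.

\begin{lemma}\label{lem:step}
Let $1\le j\le J$. Let $\cQ$ be a nonempty set of marked planks of level $j-1$, with $|x_Q|\lessapprox R$ and $|F_{\tau(Q)}(x_Q)|\ge\lambda\ge R^{-10}$. Then there is a set $\cP$ of marked planks of level $j$, with $|x_P|\lessapprox R$ and $|F_{\tau(P)}(x_P)|\ge\lambda'$, and there are positive integers $r\lessapprox L$, $k\lessapprox L^2$, $\mu$ and $\nu\lessapprox L^3$, such that:
\begin{enumerate}
\item[(a)] $\lambda^2|\cQ|\lessapprox\min\{k,\ rk\mu/L,\ \nu^{2/3}\}\,L\lambda'^2|\cP|$;
\item[(b)] each $P\in\cP$ has between $\nu$ and $2\nu$ children in $\cQ$;
\item[(c)] for each $P\in\cP$ one can select $k$ slices, and $\mu$ children of $P$ in each of them, so that no $Q$ is selected more than $r$ times. Moreover $r|\cQ|\approx k\mu|\cP|$.
\end{enumerate}
\end{lemma}

We also need the following lemma, proved in Appendix \ref{app:sum}.

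\begin{lemma}\label{lem:sum}
Let $s,\kappa:[0,U]\to[0,1]$ be measurable, and define $h_U$ by \eqref{eq:h}. Suppose that
\[
G\le\int_0^us+\tfrac23(u'-u)+2\int_{u'}^U\kappa\qquad\text{whenever }0\le u\le u'\le U.
\]
Then $\int_0^Uh_U\ge\frac32G$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Suppose the theorem fails. Then there are $\epsilon_0>0$ and a sequence of sets $X\subset B_R$, with $R\to\infty$, for which $\Lambda(X)$ exceeds the stated minimum by a factor $R^{\epsilon_0}$ for every $\rho\in[1,R]$. Taking $\rho=1$ shows that $\Lambda(X)\gtrsim R^{\epsilon_0}$. Choose $F$ as above with $\int_X|F|^2\gtrsim\Lambda(X)$. We let $J\to\infty$ and $\epsilon\to0$ so slowly that the product of all the losses below is $R^{o(1)}$. Enlarging $R$ by a factor $R^{o(1)}$, we may assume $R=L^{2J}$ with $L$ a power of $2$.

Along a subsequence, the logarithms of $\Lambda(X)$, $\bK(X)$, $\bN_{R^{2u}}(X)$ and $\bP_{R^{2u}}(X)$ converge. Call the limits $\Lambda_*$, $K_*$, $N_*(u)$ and $P_*(u)$.

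\emph{Step 1: iteration.} Mark each unit cube meeting $X$ with a point where $|F|$ is largest on its closure. Pigeonholing gives a set $\cQ_0$ of these cubes, with $|F(x_Q)|\ge\lambda_0$ and $\lambda_0^2|\cQ_0|\gtrapprox\Lambda(X)$. Apply Lemma \ref{lem:step} $J$ times to obtain $\cQ_j,\lambda_j,r_j,k_j,\mu_j,\nu_j$. The condition $\lambda_j\ge R^{-10}$ persists by (a), since $|\cQ_j|\le R^4$.

For $\tau$ of length $L^{-J}$, Plancherel's theorem gives
\[
\iint|F_\tau\circ\Phi_\tau^{-1}|^2\,dy_0\,dy_1\lesssim L^{-J}\|f1_\tau\|_2^2.
\]
So $L^J\lambda_J^2|\cQ_J|\lessapprox1$ by \eqref{eq:sample}, and
\begin{equation}\label{eq:prod}
\Lambda(X)\le R^{o(1)}\prod_{j=1}^J\min\{k_j,\ r_jk_j\mu_j/L,\ \nu_j^{2/3}\}.
\end{equation}

Consider a chain $(Q_0,\dots,Q_j)$, with $Q_i\in\cQ_i$ and each term a child of the next. Then $Q_0$ lies in an $R^{o(1)}$-dilate of every $Q_i$. So $Q_0$ and $\tau(Q_j)$ determine the chain up to $R^{o(1)}$ choices. By (b), it follows that $\nu_1\cdots\nu_j\le R^{o(1)}\bP_{L^{2j}}(X)$.

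Pass to a subsequence along which the sums over $j\le2Ju$ of
\[
\log r_j,\qquad\log k_j,\qquad\log(k_j\mu_j),\qquad\log\nu_j
\]
converge, to Lipschitz functions $S(u)$, $A(u)$, $\phi(u)$, $\psi(u)$ respectively. Since $k_j\mu_j\le2\nu_j$,
\begin{equation}\label{eq:K}
\phi(u)\le\psi(u)\le P_*(u)\le K_*+u.
\end{equation}
Let $0\le u\le u'\le1/2$. In \eqref{eq:prod}, use the second bound for $j\le2Ju$, the third bound up to $2Ju'$, and the first bound after that. This gives
\begin{equation}\label{eq:three}
\Lambda_*\le\big[S(u)+\phi(u)-u\big]+\tfrac23\big[\psi(u')-\psi(u)\big]+\big[A(\tfrac12)-A(u')\big].
\end{equation}

\emph{Step 2: the random point and direction.} Consider the chains $(Q_0,\dots,Q_J)$ with $Q_J\in\cQ_J$ in which each term is a \emph{selected} child of the next. By (c), their number is
\[
|\cQ_J|\prod k_j\mu_j=R^{o(1)}|\cQ_0|\prod r_j.
\]
Put $x=x_{Q_0}$ and $\theta=\theta_{\tau(Q_J)}$, and let $\Omega$ be a uniform subset of these chains given by Lemma \ref{lem:unif}. Let $\mathsf n_j$ be the slice of $Q_j$. In this step $H$ denotes entropy before the limit is taken. The chain rule gives two expansions:
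\begin{align*}
\log|\Omega|&=H(Q_0)+\sum_jH(Q_j\mid Q_0,\dots,Q_{j-1})\\
&=H(Q_J)+\sum_j\big[H(\mathsf n_{j-1}\mid Q_j,\dots,Q_J)+H(Q_{j-1}\mid\mathsf n_{j-1},Q_j,\dots,Q_J)\big].
\end{align*}
The terms of the first are at most $\log|\cQ_0|$ and $\log r_j$. The terms of the second are at most $\log|\cQ_J|$, $\log k_j$ and $\log\mu_j$. In each expansion these bounds add up to $\log|\Omega|+o(1)$. Hence they are all equalities, with total error $o(1)$.

Let $u=j/2J$. Then $Q_j$ is equivalent to $W(u,0)$, and $(Q_0,\dots,Q_j)$ is equivalent to $(x,\theta_u)$. So in the limit $H(\theta_u\mid x)=S(u)$. The entropy $H(x\mid Q_j)$ is at most $\sum_{i\le j}\log(k_i\mu_i)$, and this value is attained, up to $o(1)$, even after conditioning on $Q_{j+1},\dots,Q_J$. So in the limit $H(x\mid W(u,0))=\phi(u)$. Finally, for $i<j$,
\[
H(\mathsf n_i,\dots,\mathsf n_{j-1}\mid Q_j,\dots,Q_J)\ge\sum_{i<l\le j}H(\mathsf n_{l-1}\mid Q_l,\dots,Q_J)=\sum_{i<l\le j}\log k_l+o(1).
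\]
These slices are determined by $\lfloor L^{-2i}x_2\rfloor$ up to $R^{o(1)}$ choices. So $A$ is a length profile, and the notation agrees with Section \ref{sec:count}.

\emph{Step 3: conclusion.} Taking $u=u'=0$ in \eqref{eq:three} shows that $\kappa=A'/2$ is not almost everywhere zero. Hence we can choose $U$ as in Theorem \ref{thm:count} with $A(\frac12)-A(U)\le\epsilon_0/2$. Put $G=\Lambda_*-\epsilon_0/2$. By \eqref{eq:three} with $u=u'=U$,
\begin{equation}\label{eq:G}
G\le S(U)+\phi(U)-U.
\end{equation}
By \eqref{eq:K}, $\phi(u)-u+\frac23[\psi(u')-\psi(u)]\le K_*+\frac23(u'-u)$. So \eqref{eq:three} verifies the hypothesis of Lemma \ref{lem:sum} with $G-K_*$ in place of $G$.

We have $H(x\mid W(0,2U))\le N_*(U)$. Theorem \ref{thm:count}, Lemma \ref{lem:sum} and \eqref{eq:G} therefore give
\begin{align*}
N_*(U)&\ge\phi(U)+S(U)+3(G-K_*)\ge U+4G-3K_*,\\
N_*(U)&\ge\phi(U)+3S(U)\ge3G+3U-2P_*(U).
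\end{align*}
These are the two inequalities of the theorem for $\rho=R^{2U}$, with a loss of $R^{\epsilon_0/2+o(1)}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:one} and Corollary \ref{cor:MT}]
Theorem \ref{thm:main} follows from the first bound in Theorem \ref{thm:scale}. Corollary \ref{cor:MT} follows from it, since $\bK\lesssim\bT$ and $\bD\lesssim R^{\alpha-1/2}$. If $X$ is $1$-dimensional, the two bounds in Theorem \ref{thm:scale} are at most constant multiples of $\rho^{1/8}\bK^{3/4}$ and $\rho^{-1/6}\bP_R^{2/3}$. The first is at most $R^{1/8}\bK^{3/4}$. Their geometric mean with weights $4/7$ and $3/7$ is $\bP_R^{2/7}\bK^{3/7}$.
\end{proof}

\subsection{From planar weights to the cone}
Our examples come from the parabola. Let $E_0g(y)=\int_0^1g(\vartheta)e(\vartheta y_1+\vartheta^2y_2/2)\,d\vartheta$. Let $w:\R^2\to[0,1]$ be constant on lattice unit squares and supported in $[-R,R]^2$. Write $\Lambda(w)$ for the squared norm of $E_0:L^2\to L^2(w)$, and $T(w)$ for the supremum of the integrals of $w$ over lines. Write $K(w)$ for the supremum of $\rho^{-1/2}\int_\Pi w$ over $\rho\ge1$ and parallelograms
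\[
\Pi=\{|y_1-by_2-c_1|\le\rho^{1/2},\ |y_2-c_2|\le\rho\}.
\]
For $a\ge R^{1/2}$ define
\[
p(x)=a^{-2}\,1_{\{|x_0|\le R\}}\,w(x_1/a,x_2/a^2).
\]
Take a random translate of a fixed, sufficiently sparse lattice, and keep each of its points $x$ independently with probability $p(x)$. Let $X\subset B_{Ca^2R}$ be the union of the unit balls around the points kept.

\begin{lemma}\label{lem:transfer}
We have $\mathbb E\Lambda(X)\gtrsim\Lambda(w)$. With probability at least $1-a^{-100}$,
\[
\bK(X)\lesssim(1+K(w))\ln a,\qquad\bN_\rho(X)\lesssim\ln a+\sup_x\int_{B(x,\rho)}p\quad(\rho\ge1),
\]
and, if $a\ge R$, every tube of radius $1$ meets $X$ in measure $O((1+T(w))\ln a)$.
\end{lemma}

\begin{proof}
Choose $g$ with $\|g\|_2=1$ and $\int|E_0g|^2w\ge\Lambda(w)/2$. For a small constant $c$, put $f(\theta,\omega)=g(a\theta)1_{[1,1+c/R]}(\omega)$. At $x=(x_0,ay_1,a^2y_2)$, expand $e((\omega-1)x(\theta))$ in a power series. Each term contributes a bounded function of $x$ times $E_0(\vartheta^ng)(y)$ for some $n$. Hence, for each $|x_0|\le R$,
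\[
\big\|c^{-1}aR\,F-e(x_0)E_0g\big\|_{L^2(w)}\le(e^{6\pi c}-1)\Lambda(w)^{1/2}.
\]
It follows that $\int|F|^2p\gtrsim\Lambda(w)/(aR)\sim\Lambda(w)\|f\|_2^2$. Up to a constant, this integral is the expected sum of $|F|^2$ over the centres of $X$.

To pass from centres to balls, take a bump function $\chi$ supported in a small ball, with $|\widehat\chi|\gtrsim1$ on $\Gamma$. Since $Ef=\chi*E(f/\widehat\chi)$, the sum over the centres is $O(\Lambda(X)\|f\|_2^2)$. This proves the first claim.

Given the lattice, the expected number of centres in a set is bounded by a constant times the integral of $p$ over an $O(1)$-neighbourhood of the set. A sum of independent indicators with mean $\bar n$ is at least $n$ with probability at most
\begin{equation}\label{eq:tail}
(e\bar n/n)^n.
\end{equation}
It suffices to test $a^{O(1)}$ planks, balls and tubes. So it remains to integrate $p$ over planks and tubes.

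A plank of length $\rho\le a^2$ has $\int p\le a^{-2}\rho^{3/2}\le\rho^{1/2}$. For a longer plank of the form \eqref{eq:plank}, integrate first in $x_0$. The result is bounded by a constant times $a\int_\Pi w$, where $\Pi$ has length about $\rho/a^2$. This is $O(\rho^{1/2}K(w))$. The remaining lightplanks have long sides transverse to the planes $x_0=\text{const}$. For them, $\int p\lesssim a^{-2}R\rho^{1/2}\le\rho^{1/2}$.

If the largest component of the direction of a tube is the $x_2$-component, parametrizing by $x_2$ gives $\int p\lesssim T(w)$. Otherwise the tube meets the support of $p$ in length $O(aR)$, and $\int p\lesssim R/a$.
\end{proof}

Since $\Lambda(X)\lesssim|X|\lesssim a^9$, when $\Lambda(w)\ge1$ some outcome satisfies both these counting bounds and $\Lambda(X)\gtrsim\Lambda(w)$. We apply this first to the classical lattice example for the parabola.

\begin{theorem}\label{thm:sharp}
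Let $0\le\beta\le1$. If $\Lambda(X)\le C_\epsilon R^\epsilon\bK(X)^{1-\beta}\bD(X)^\beta$ for all $X$ and $\epsilon$, then $\beta\ge2/9$.
\end{theorem}

\begin{proof}
Let $N$ be a large integer, $R=N^3$ and $a=N^2$. Let $w$ be the indicator function of the unit squares in $[-R,R]^2$ with lower left corner in $N\Z\times2N^2\Z$. Take $g=\sum_{0\le n<N}1_{[n/N,\,n/N+c/R]}$. Then $|E_0g|\gtrsim N/R$ on a fixed portion of each of these $\sim R$ squares, so $\Lambda(w)\gtrsim N$. Counting rows, and then squares in a row, gives
\[
K(w)\lesssim\sup_{\rho\ge1}\rho^{-1/2}\big(1+\min(\rho,R)/N^2\big)\big(1+\rho^{1/2}/N\big)\lesssim1.
\]
The same count gives
\[
\int_{B(x,\rho)}p\lesssim N^{-1}\Big(\min(\rho,N^2)+\frac{\min(\rho,N^5)}N\Big)\Big(N^4+\frac{\min(\rho,N^7)}{N^2}\Big).
\]
The first bracket is $O(\min(N^{3/2}\rho^{1/2},N^4))$. Treating $\rho\le N^6$ and $\rho\ge N^6$ separately, we see that the product is $O(N^{9/2}\rho^{1/2})$. Lemma \ref{lem:transfer} therefore gives a set $X\subset B_{CN^7}$ with $\Lambda(X)\gtrsim N$, $\bK(X)\lesssim\ln N$ and $\bD(X)\lesssim N^{9/2}$.
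\end{proof}

\section{The Mizohata--Takeuchi conjecture for fractal weights}\label{sec:MT}

We use the following case of \cite[Theorem 1.3]{CGKOZZ}.

\begin{theorem}[Cairo--Gottlieb Fenves--Kova\v c--Oliveira--Zakharov--Zhang]\label{thm:parabola}
There is $c_0>0$ such that, for all large $R$, some weight $w_0\ge0$ supported in $B_R\subset\R^2$ has all line integrals at most $1$ and satisfies $\int|E_0g|^2w_0\gtrsim R^{c_0}\|g\|_2^2$ for some $g\ne0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $R$ be a large integer. On each lattice unit square, let $w$ be half the average of $w_0$. Then $0\le w\le1$ and $T(w)\lesssim1$. Since $|E_0g|^2$ is bounded by a rapidly decaying average of its translates, and translation corresponds to modulating $g$, we have $\Lambda(w)\gtrsim R^{c_0}$.

Apply Lemma \ref{lem:transfer} with $a=R^{4/(2\alpha-1)}$. For $\rho\ge1$,
\[
\int_{B(x,\rho)}p\lesssim R^3a^{-2}\min(\rho,a)\min(\rho,a^2)\le R^3a^{1-2\alpha}\rho^\alpha=R^{-1}\rho^\alpha.
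\]
By \eqref{eq:tail}, a given ball contains more than $C_\alpha\rho^\alpha$ centres with probability at most $R^{-C_\alpha}$, provided $C_\alpha$ is large. A union bound shows that, for a suitable $C_\alpha$, the set $X$ is $\alpha$-dimensional with probability at least $1-a^{-100}$.

Hence some outcome is $\alpha$-dimensional and has $\Lambda(X)\gtrsim R^{c_0}$ and $\bT(X)\lesssim_\alpha\ln R$. It lies in a ball of radius $Ca^2R\le CR^{9/(2\alpha-1)}$. The theorem follows with $c=c_0/10$.
\end{proof}

The proof gives the same conclusion when $\bT(X)$ is defined using tubes in all directions.

Corollary \ref{cor:MT} improves on the loss $R^{1/3}$ from refined decoupling for every $\alpha<11/6$. For unrestricted sets the decoupling bound remains the better one. Theorem \ref{thm:sharp} suggests an estimate that would contain both.

\begin{conj}
For all $X$ and $\epsilon>0$, $\Lambda(X)\le C_\epsilon R^\epsilon\,\bK(X)^{7/9}\bD(X)^{2/9}$.
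\end{conj}

Since $\bD\lesssim R^{3/2}\bK$, this would recover the loss $R^{1/3}$ in general. It would give the loss $R^{1/9}$ for $1$-dimensional sets. We have not proved it. In Theorem \ref{thm:count} the short coordinate is credited with a whole difference set of scales, while the middle coordinate contributes only $S(U)$. In the notation of the proof of Theorem \ref{thm:scale}, the conjecture asks for a further $(G-K_*)/2$. We have not been able to extract this from the middle coordinate without counting some entropy twice.

\appendix

\section{A lemma on difference sets}\label{app:sum}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
We first reduce to step functions. Fix $\epsilon>0$ and cut $[0,U]$ into short intervals $I$ of equal length. Let $c_I$ be the largest number such that $s\ge c_I$ on all but an $\epsilon$-fraction of $I$. Let $\tilde s$ equal $c_I$ on the concentric interval of length $(1-4\epsilon)|I|$, and $0$ on the rest of $I$. Define $\tilde\kappa$ in the same way.

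If $\tilde s(u)\tilde\kappa(u+\ell)>0$, then $s(u+b)\ge\tilde s(u)$ and $\kappa(u+\ell+b)\ge\tilde\kappa(u+\ell)$ for a set of $b$ of positive measure. So the replacement does not increase $h_U$. By Lebesgue's differentiation theorem, it changes $s$ and $\kappa$ by $O(\epsilon)$ in $L^1$ when the intervals are short enough. We may therefore assume that $s$ and $\kappa$ are step functions. Write $h=h_U$.

Consider the pairs $0\le u\le u'\le U$ such that
\begin{equation}\label{eq:pair}
\tfrac23\int_{u'-u}^Uh\ge\int_0^us+2\int_{u'}^U\kappa.
\end{equation}
They form a compact set containing $(0,U)$. Choose one with $d=u'-u$ minimal. It suffices to show that $\int_0^dh=d$, because \eqref{eq:pair} and the hypothesis then give $\frac23\int_0^Uh\ge G$.

Suppose $d>0$. For $0<y\le d$ put
\[
a(y)=\int_u^{u+y}s,\qquad b(y)=\int_{u'-y}^{u'}\kappa,\qquad c(y)=\int_{d-y}^dh.
\]
By minimality, neither $(u+y,u')$ nor $(u,u'-y)$ satisfies \eqref{eq:pair}. Hence
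\begin{equation}\label{eq:min}
\tfrac23c(y)<\min\{a(y),2b(y)\}\le\tfrac23\big(a(y)+b(y)\big).
\end{equation}
For small $y$ we have $a(y)=s_0y$ and $b(y)=\kappa_0y$, where $s_0,\kappa_0>0$ by \eqref{eq:min}. Then $c(y)\ge\min(s_0+\kappa_0,1)y$. By \eqref{eq:min} this forces $c(y)=y$ for small $y$.

Let $y_0\le d$ be maximal with $c(y_0)=y_0$, and suppose $y_0<d$. By \eqref{eq:min} and continuity, $a(y)+b(y)>y$ for all $y$ near $y_0$. For such $y$, we have $s(u+t)+\kappa(u'-y+t)>1$ for a set of $t\in(0,y)$ of positive measure. Thus $h(d-y)=1$, contradicting the maximality of $y_0$.
\end{proof}

\section{One step of the wave packet decomposition}\label{app:step}

We use refined decoupling for the cone \cite[Theorem A.1]{H}, which rests on \cite{BD,GIOW}. After pigeonholing the norms of the wave packets, it takes the following form.

\begin{theorem}\label{thm:dec}
Let $\epsilon'>0$, and let $\delta>0$ be sufficiently small. Let $\cA$ be a set of planks of level $1$. For each $P\in\cA$, suppose that $g_P\circ\Phi_{\tau(P)}^{-1}$ has Fourier support in $[\frac15,2]\times[-2,2]^2$, and that $g_P$ decays rapidly outside $L^\delta P$. Let $Y$ be a union of unit balls in a ball of radius $L^2$, each meeting at most $M$ of the sets $2L^\delta P$. Then, up to a rapidly decaying error,
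\[
\int_Y\Big|\sum_{P\in\cA}g_P\Big|^6\lesssim_{\epsilon',\delta}L^{\epsilon'}M^2\sum_{P\in\cA}\|g_P\|_6^6.
\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Choose a Schwartz function $\chi$ with $\widehat\chi$ supported in $B(0,1/10)$ and $\sum_{n\in\Z^3}\chi(\cdot-n)=1$. For $P=(\tau,n)$ of level $j$, put $F_P(x)=\chi(\Phi_\tau x-n)F_\tau(x)$. Mark $P$ with a point where $|F_\tau|$ is largest on $P^*$, and call this largest value the \emph{amplitude} of $P$. The tails of $F_P$ outside $\Delta^{1/2}P$ contribute $O(R^{-1000})$ to everything below, and we ignore them.

For a family $\cA$ of planks of level $j$, let $G_\cA(Q)$ be the sum of $F_P(x_Q)$ over the parents $P\in\cA$ of $Q$. If $\cA$ contains all the parents, this is $F_{\tau(Q)}(x_Q)$. Each $Q$ has $\lessapprox L$ parents. Each $P$ has $\lessapprox L^3$ children, which lie in $\lessapprox L^2$ slices.

\emph{Step 1: pigeonholing.} Let $\ell=(\ln R)^3$. Call $(\cQ',\cA)$ \emph{$m$-good} if $\cQ'\subset\cQ$, $|\cQ'|\ge\ell^{-m}|\cQ|$, and $|G_\cA(Q)|\ge\ell^{-m}\lambda$ for all $Q\in\cQ'$. If $\cA$ is split into at most $\ell$ classes, then one class, together with a subset of $\cQ'$, is $(m+1)$-good. Planks of amplitude below $R^{-12}$ can be discarded. So there is a $2$-good pair in which all amplitudes lie in $[\lambda',2\lambda']$ and every plank has between $\nu$ and $2\nu$ children in $\cQ$.

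Let $\mu$ range over the $O_\epsilon(1)$ powers of $\Delta$ in $[1,R^4]$. Let $n_\mu(\cQ',\cA)$ count the pairs (plank of $\cA$, slice) in which the plank has at least $\mu$ children from $\cQ'$. These counts are at most $R^{O(1)}$, and they do not increase on passing to subsets. Suppose that an $m$-good pair contains an $(m+2)$-good pair for which some $n_\mu$ is smaller by a factor greater than $\Delta$. Then pass to that pair. This can happen only $O_\epsilon(1)$ times. We reach an $m$-good pair $(\cQ_1,\cA_1)$, with $m=O_\epsilon(1)$, such that
\begin{equation}\label{eq:stable}
n_\mu(\cQ',\cA')\ge\Delta^{-1}n_\mu(\cQ_1,\cA_1)
\end{equation}
for every $\mu$ and every $(m+2)$-good pair $(\cQ',\cA')$ contained in it.

Let $k_\mu(P)$ be the number of slices containing at least $\mu$ children of $P$ from $\cQ_1$. Split $\cA_1$ into $O_\epsilon(1)$ classes according to the sizes of all these numbers. We obtain an $(m+1)$-good pair $(\cQ_2,\cA_2)$ and integers $k_\mu$ with $k_\mu/\Delta\le k_\mu(P)\le k_\mu$ for all $P\in\cA_2$.

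Write $G_{\cA_2}(Q)=\sum_\mu G_\mu(Q)$, where $G_\mu(Q)$ contains those $P$ whose number of children from $\cQ_1$ in the slice of $Q$ lies in $[\mu,\Delta\mu)$. Fix $\mu$ such that $|G_\mu(Q)|\gtrapprox\lambda$ for $\gtrapprox|\cQ|$ elements of $\cQ_2$. Put
\[
r_0=k_\mu\mu|\cA_2|/|\cQ_2|,\qquad\mathcal E=L\lambda'^2|\cA_2|.
\]

\emph{Step 2: the triangle inequality.} The sums $G_\mu(Q)$, for $Q\in\cQ_2$, have at most $\Delta k_\mu\mu|\cA_2|$ terms in all. Hence $r_0\gtrapprox1$ and $\lambda\lessapprox r_0\lambda'$. Therefore
\[
\lambda^2|\cQ|\lessapprox(r_0k_\mu\mu/L)\,\mathcal E.
\]

\emph{Step 3: Plancherel's theorem.} Fix an interval $\tau$ of level $j-1$ and a slice $n$, and work in the coordinates $y=\Phi_\tau x$. For $Q$ with this interval and slice, $G_\mu(Q)$ is the value at $x_Q$ of a single function $g=\sum_{P\in\cA(\tau,n)}F_P$. These families satisfy $\sum_{\tau,n}|\cA(\tau,n)|\le k_\mu|\cA_2|$.

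On a plane $y_2=\text{const}$, the Fourier support of $F_P$ lies in a sector $\zeta_1/\zeta_0=\vartheta+O(1/L)$, where $\vartheta\in L^{-1}\Z$ is the relative position of $\tau(P)$ in $\tau$. These sectors have bounded overlap. Planks with the same interval are disjoint, and each has cross-section of area $L$. So
\[
\iint|g|^2\,dy_0\,dy_1\lessapprox L\lambda'^2|\cA(\tau,n)|.
\]
Applying \eqref{eq:sample} and summing over $\tau$ and $n$ gives $\lambda^2|\cQ|\lessapprox k_\mu\mathcal E$.

\emph{Step 4: refined decoupling.} At least half of the elements of $\cQ_2$ have at most $M=4\nu|\cA_2|/|\cQ_2|$ parents in $\cA_2$. Fix $\tau$ and use the coordinates $\Phi_\tau x$ again. The planks $P$ with $\tau(P)\subset\tau$ become planks of level $1$, and $\|F_P\|_6^6\lesssim\lambda'^6L^3$.

By local constancy, $|G_{\cA_2}(Q)|^6$ is bounded by a constant times the integral of $|\sum F_P|^6$ over the ball of radius $\Delta^{1/2}$ about $x_Q$. If this ball meets $2\Delta^{1/2}P$, then $P$ is a parent of $Q$. Apply Theorem \ref{thm:dec} in each ball of radius $L^2$, and sum over these balls and over $\tau$. We get
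\[
\lambda^6|\cQ|\lessapprox M^2\lambda'^6L^3|\cA_2|,
\]
which rearranges to $\lambda^2|\cQ|\lessapprox\nu^{2/3}\mathcal E$.

\emph{Step 5: selecting children.} Put $r=\lceil2r_0\rceil$. Consider the pairs (plank of $\cA_2$, slice) one at a time. Whenever the plank has $\mu$ children from $\cQ_2$ in that slice that have each been selected fewer than $r$ times, select $\mu$ of them and call the pair \emph{served}.

Each plank is served in at most $k_\mu$ slices. So at most $k_\mu\mu|\cA_2|/r\le|\cQ_2|/2$ children are selected $r$ times. Let $\cQ_3$ consist of the other elements of $\cQ_2$. Then $(\cQ_3,\cA_2)$ is $(m+2)$-good, and every pair counted by $n_\mu(\cQ_3,\cA_2)$ has been served. By \eqref{eq:stable}, at least $\Delta^{-2}k_\mu|\cA_2|$ pairs are served.

It follows that at least $\frac12\Delta^{-2}|\cA_2|$ planks are served in at least $k=\lceil\frac12\Delta^{-2}k_\mu\rceil$ slices. Let $\cP$ be the set of these planks, and retain $k$ served slices for each. Then $|\cP|\approx|\cA_2|$, $k\approx k_\mu$ and $r\approx r_0$. Steps 2--4 give (a), and (b) and (c) hold by construction. Finally, $r\lessapprox L$ because $r|\cQ|\approx k\mu|\cP|$ and each $Q$ has $\lessapprox L$ parents.
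\end{proof}

\end{document}
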